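# The Treewidth Threshold for Monadic Second-Order Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

*Courcelle's theorem makes model checking for $\mathrm{MSO}_2$ tractable on graph classes of bounded treewidth. Kreutzer and Tazari proved a partial converse for classes closed under subgraphs, provided that graphs of treewidth above $\log^{28} n$ occur densely in the class and can be constructed efficiently.*

*We determine the exact threshold in this converse. The subgraphs of any graph of treewidth $k$ encode the linear-time hierarchy on inputs of length $\Omega(k)$, and some graphs of treewidth $k$ encode no more. Consequently, for every $c\ge1$, all tractable subgraph-closed classes have treewidth $O(\log^c n)$ if and only if some language in that hierarchy needs circuits of size $2^{\Omega(m^{1/c})}$. Here tractability refers to polynomial-size circuits. No density, constructibility or labels are needed, and the same holds for $\mathrm{MSO}_1$. We obtain Grohe's conjecture under an assumption that is equivalent to its circuit version, and a uniform lower bound in which any exponent above 1 replaces 28.*

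## 1 Introduction

By a theorem of Courcelle [Cou90], every graph property definable in monadic second-order logic with edge set quantification ($\mathrm{MSO}_2$) is decidable in linear time on graphs of bounded treewidth. It is natural to ask how fast the treewidth may grow with the number $n$ of vertices before tractability is lost.

Kreutzer and Tazari [KT10b] gave an answer for classes $\mathcal C$ closed under subgraphs. They showed that the model-checking problem $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is not in XP, unless SAT has subexponential algorithms, if the treewidth of $\mathcal C$ is *strongly unbounded* by $\log^{28\gamma}n$. This means that for every $k$ the class contains a graph exceeding that bound whose treewidth lies between $k$ and a polynomial in $k$ of degree less than $\gamma$, and that this graph can be constructed in time $2^{k^\varepsilon}$ for some $\varepsilon<1$. In the other direction, tractable classes of nearly logarithmic treewidth are known [MM03].

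In this paper we close the gap between these bounds and remove both side conditions. The threshold turns out to be determined by the *linear-time hierarchy* LTH, the class of languages accepted by alternating Turing machines in linear time with boundedly many alternations. It contains SAT and is contained in the polynomial-time hierarchy PH.

**Definition 1.1.** A *rate* is a nondecreasing function $h:\mathbb N\to\mathbb R_{\ge0}$ with $h(2m)\le 2h(m)$ and $h(m)/\log^2m\to\infty$. A language is *$h$-hard* if there is $\varepsilon>0$ such that, for all sufficiently large $m$, every circuit deciding it on words of length $m$ has size at least $2^{\varepsilon h(m)}$.

A sentence $\varphi$ is *tractable* on a class $\mathcal C$ if a family of polynomial-size circuits decides $G\models\varphi$ for all $G\in\mathcal C$.

If $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP, then every sentence is tractable on $\mathcal C$. Our main result is the following unconditional equivalence.

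**Theorem 1.2.** *For every rate $h$ the following are equivalent.*

1. *Some language in LTH is $h$-hard.*
2. *If $\mathcal C$ is closed under subgraphs and every $\mathrm{MSO}_2$-sentence is tractable on $\mathcal C$, then $h(\mathrm{tw}(G))=O(\log|G|)$ for $G\in\mathcal C$.*
3. *Statement 2 holds with $\mathrm{MSO}_1$ in place of $\mathrm{MSO}_2$.*

*Moreover, if they hold, then one fixed $\mathrm{MSO}_2$-sentence is intractable on every subgraph-closed class that violates the bound in 2.*

**Corollary 1.3.** *Let $\mathcal C$ be closed under subgraphs and suppose that model checking for $\mathrm{MSO}_2$, or just for $\mathrm{MSO}_1$, is in XP on $\mathcal C$.*

1. *If SAT is $m^\varepsilon$-hard for all $0<\varepsilon<1$, then $\mathcal C$ has treewidth at most $\log^{1+o(1)}n$.*
2. *If some language in LTH is $m$-hard, then $\mathcal C$ has treewidth $O(\log n)$.*

*Unconditionally, some such class contains arbitrarily large graphs of treewidth $\Omega(\log n)$.*

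For constructible classes, circuits can be replaced by algorithms.

**Theorem 1.4.** *Let $\mathcal C$ be closed under subgraphs, and suppose that, given $k$, a graph in $\mathcal C$ of treewidth at least $k$ can be constructed in time $s(k)$. If $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is in XP, then every language in LTH is decidable in time $s(9m+9)^{O(1)}$ on words of length $m$.*

For $s(k)=2^{k^\varepsilon}$ with $\varepsilon<1$, this solves SAT in time $2^{O(m^\varepsilon)}$. Thus the first part of [KT10b, Theorem 1.2] holds with no condition on $\gamma$, and with no bound on the treewidth beyond the bound $\log^{1/\varepsilon}n$ implied by the construction time. If $\varepsilon$ can be taken arbitrarily small, padding gives subexponential algorithms for all of PH, as in the second part of that theorem.

### 1.1 Related Work

The question goes back to Makowsky and Mariño [MM03], who treated classes closed under topological minors, and to the following conjecture.

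**Conjecture 1.5** (Grohe [Gro07, Conjecture 8.3]). *If a class is closed under subgraphs and $\mathrm{MSO}_2$-model checking is fixed-parameter tractable on it, then its treewidth is polylogarithmically bounded.*

The papers [Kre09, KT10a] prove lower bounds for classes closed under colourings, and [KT10b] removes the colours. Ganian et al. [GHL+14] replace constructibility by a non-uniform assumption and treat $\mathrm{MSO}_1$ with vertex labels. Their main theorem concerns classes whose treewidth densely exceeds every polylogarithm, and they also study the labelled problem without density. Amarilli, Bourhis and Senellart [ABS16, Theorem 5.5] remove the labels in the dense case, using the polynomial excluded grid theorem [CC16].

All these arguments lose a polynomial factor in passing to a grid or a grid-like minor. The exponent of the excluded grid theorem has since been lowered to 9 [CT21], and a recent preprint announces 6 [Haj26]. But even an optimal grid theorem would lose an unbounded factor, since in some graphs of treewidth $k$ every square grid minor has $O(k/\log k)$ vertices [RST94]. To our knowledge, no earlier result brings the exponent of the logarithm close to 1 or shows that its assumption is necessary. For the conjecture we obtain the following.

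**Corollary 1.6.** *The following are equivalent, and each implies Conjecture 1.5.*

1. *Some language in PH is $m^\varepsilon$-hard for some $0<\varepsilon\le1$.*
2. *Every subgraph-closed class on which all $\mathrm{MSO}_2$-sentences are tractable has polylogarithmically bounded treewidth.*

### 1.2 On the Hardness Assumption

Earlier lower bounds in this area were usually stated under the Exponential Time Hypothesis. Its refutation was announced in October 2026 [Ope26]; see [MIT26] for an account. None of our results uses it.

The announced algorithms are consistent with the hypothesis of Stearns and Hunt [SH90] that SAT cannot be solved in time $2^{m^\varepsilon}$ for any $\varepsilon<1$. This hypothesis suffices for the application of Theorem 1.4 above, and Corollary 1.3(1) assumes its circuit version. We do not know whether LTH contains an $m$-hard language. By Theorem 1.2, this is the same question as whether $\log n$ is the true threshold.

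Our notion of hardness is non-uniform and concerns all large lengths. Theorem 1.2 shows that this is exactly what is needed when tractability refers to circuits. Conjecture 1.5 refers to uniform algorithms, so one might hope to derive it from a purely uniform assumption. However, the conjecture itself implies a lower bound against algorithms with advice.

**Proposition 1.7.** *If every language in $\mathrm{DSPACE}(m)$ can be decided in time $2^{m^{o(1)}}$ with $O(m)$ bits of advice, then Conjecture 1.5 is false.*

### 1.3 Overview of the Proof

The lower bound uses no grid. Instead we observe that connectivity lets $\mathrm{MSO}_2$ count. If two vertex sets are matched by disjoint paths, then they have the same size, and the existence of such paths is definable. On a linearly ordered set, comparing the sizes of intervals defines addition. Monadic second-order logic on words with addition captures LTH [MO97].

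We therefore look for a path with $\Omega(\mathrm{tw}(G))$ teeth whose tips can be linked outside this *comb*. Only polynomially many linkages are needed for addition, so the comb can be found in polynomial time. Some teeth are then cut down to pendant edges. As in [KT10b], such edges mark the part of the graph that carries the order. They also spell the input word.

For the converse we subdivide the edges of an explicit expander on $m$ vertices. The difficulty is to describe an arbitrary unlabelled subgraph, up to logical equivalence, by $O(m)$ bits rather than $O(m\log m)$. We choose the lengths of the subdivided edges so that every path between branch vertices carries information about its ends, whatever route it takes. The same device stores advice in the graph and proves Proposition 1.7.

**Organisation.** Sections 2 and 3 fix notation and state the results we use. Section 4 constructs linked combs, and Section 5 defines words with addition in them. Section 6 constructs tractable classes of large treewidth. The main theorem and its corollaries are proved in Section 7, and Section 8 concludes.

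## 2 Preliminaries

Graphs are finite, simple and unlabelled, and we follow the notation of [Die05]. We write $|G|$ for the number of vertices, $\mathrm{tw}(G)$ for the treewidth and $[t]$ for $\{1,\dots,t\}$. Logarithms are binary. A vertex set is *connected* if it is nonempty and induces a connected subgraph. By $N(D)$ we denote the set of vertices outside $D$ that have a neighbour in $D$.

The next two results are used only for $\mathrm{MSO}_1$.

**Theorem 2.1** ([CC16]). *There is $\delta>0$ such that every graph of treewidth $k$ has a square grid minor of side $\Omega(k^\delta)$, and hence a subgraph of maximum degree at most 3 and treewidth $\Omega(k^\delta)$.*

**Theorem 2.2** ([LRT79]). *A subgraph-closed class with balanced separators of size $O(\sqrt n)$ has bounded average degree. In particular, this holds if its treewidth is $O(\sqrt n)$.*

Circuits have fan-in two and may use the constants 0 and 1. They receive graphs as adjacency matrices. Turing machines have several tapes.

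In instances of SAT of length $m$, the variables are numbered in binary by integers at most $m$. Then SAT is in LTH: guess $m$ bits, choose a clause universally and one of its literals existentially, and look up the corresponding bit.

## 3 Monadic Second-Order Logic

**Logics.** $\mathrm{MSO}_1$ quantifies over vertices and sets of vertices and has an adjacency predicate. $\mathrm{MSO}_2$ is monadic second-order logic on the incidence structure of a graph, so it also quantifies over edges and sets of edges. It can express that a vertex has a given fixed degree and that an edge set is a path with given ends. It also has a formula $\mathit{conn}(u,v,F)$ saying that $u$ and $v$ are joined by a path with all edges in $F$.

**Theorem 3.1** ([Cou03]). *For every $c$ and every $\mathrm{MSO}_2$-sentence there is an $\mathrm{MSO}_1$-sentence equivalent to it on all graphs whose subgraphs all have average degree at most $c$.*

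**Model Checking.** The problem $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ asks whether $G\models\varphi$, given $\varphi$ and a graph $G$ promised to lie in $\mathcal C$. It is *fixed-parameter tractable* if it can be solved in time $f(|\varphi|)\cdot|G|^{O(1)}$ for a computable $f$, and *in XP* if it can be solved in time $|G|^{f(|\varphi|)}$.

**Types.** The *$q$-type* of an incidence structure with at most two distinguished vertices is the set of $\mathrm{MSO}_2$-sentences of quantifier rank at most $q$ that it satisfies. We use the following standard facts [Cou90, CE12].

- There are finitely many $q$-types, and each is defined by a sentence computable from $q$.
- The $q$-type of a disjoint union, or of two structures glued along their distinguished vertices, is computable from the $q$-types of the parts.
- For graphs of treewidth at most 2, the $q$-type can be computed in time $f(q)\cdot|G|$, and a list of representatives of the types that occur can be computed from $q$.

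**Words with Addition.** For $w\in\{0,1\}^m$ let $\mathfrak W(w)$ be the structure with universe $[m]$, the natural order, the ternary relation $a+b=c$, and the unary relation $\{i:w_i=1\}$. The following theorem extends Lynch's result on nondeterministic linear time [Lyn82].

**Theorem 3.2** (More and Olive [MO97]). *For every $L\in\mathrm{LTH}$ there is a monadic second-order sentence $\psi_L$ such that, for all nonempty words $w$, we have $\mathfrak W(w)\models\psi_L$ if and only if $w\in L$.*

## 4 Linked Combs

This section contains the graph-theoretic part of the lower bound.

**Definition 4.1.** A *comb with $t$ teeth* consists of a path $P$, its *spine*, and disjoint paths $Q_1,\dots,Q_t$ of length at least 1. Each $Q_i$ runs from a vertex $p_i$ of $P$ to its *tip* $x_i$ and meets $P$ only in $p_i$. The vertices $p_1,\dots,p_t$ lie on $P$ in this order, and $p_1,p_t$ are the ends of $P$.

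A *request* is a pair $(I,J)$ of disjoint subsets of $[t]$ of equal size. A *linkage* for it is a set of $|I|$ disjoint paths from $\{x_i:i\in I\}$ to $\{x_j:j\in J\}$, each of length at least 2 and with no inner vertex in the comb.

**Theorem 4.2.** *There is a polynomial-time algorithm that, given $t\ge2$, a graph $G$ with $\mathrm{tw}(G)\ge3t$ and a list of requests, computes a comb with $t$ teeth in $G$ and a linkage for each request.*

Linkages for different requests may intersect. The existence of such combs follows from the work of Leaf and Seymour [LS15], which refines the mesh argument of Diestel, Jensen, Gorbunov and Thomassen [DJGT99]. We give an algorithmic proof along the same lines. The idea of testing only polynomially many linkages also underlies the webs of [KT10a].

### 4.1 Frames

**Definition 4.3.** A *frame* for a connected set $D$ is a family of disjoint connected sets $Z_1,\dots,Z_s$ and $Y_i$ for $i\in K$, where $0\le s\le t$ and $K\subseteq[s]$, such that

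1. all these sets are disjoint from $D$;
2. there is an edge between $Z_i$ and $Z_{i+1}$ for $i<s$, and between $Z_i$ and $Y_i$ for $i\in K$;
3. the sets cover $N(D)$, and each contains at most one vertex of $N(D)$.

The vertex of $N(D)$ in a set, if there is one, is its *root*. A frame is *reduced* if every set has a root. It is *full* if in addition $s=t$ and $K=[t]$.

**Lemma 4.4.** *Every frame for $D$ can be turned into a reduced frame for $D$ in polynomial time.*

*Proof.* Delete any $Y_i$ without a root. If $Z_i$ has no root and $i\in K$, merge $Y_i$ into $Z_i$. If $Z_i$ has no root and $i\notin K$, merge it into $Z_{i-1}$ or $Z_{i+1}$, or delete it if $s=1$. After renumbering, each step leaves a frame with fewer sets. □

**Lemma 4.5.** *Given a reduced frame for $D$ and a list of requests, one can compute in polynomial time either*

(a) *a comb with $t$ teeth and a linkage for each request, or*

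(b) *a set $S\subseteq D\cup N(D)$ meeting $D$, with $|N(D)\cup S|\le3t$, and a frame for every component of $G[D\setminus S]$.*

*Proof.* Note that $|N(D)|\le2t$. Suppose first that the frame is not full. We add one set $\{v\}$ with $v\in D$, as follows.

- If $s=0$, let $Z_1:=\{v\}$ for any $v\in D$.
- If some $i\in[s]$ is not in $K$, let $Y_i:=\{v\}$, where $v\in D$ is a neighbour of the root of $Z_i$.
- Otherwise $0<s<t$. Let $Z_{s+1}:=\{v\}$, where $v\in D$ is a neighbour of the root of $Z_s$.

Put $S:=\{v\}$. Every component $D'$ of $G[D\setminus S]$ satisfies $N(D')\subseteq N(D)\cup\{v\}$, so the enlarged family is a frame for $D'$. This gives (b).

Now suppose that the frame is full, and let $x_i$ be the root of $Y_i$. For each request $(I,J)$ put $U:=\{x_i:i\in I\}$ and $W:=\{x_j:j\in J\}$. Let $F$ be the graph obtained from $G[D\cup U\cup W]$ by deleting all edges with no end in $D$. Compute a maximum set $\mathcal R$ of disjoint $U$–$W$ paths in $F$. All their inner vertices lie in $D$.

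Assume that $|\mathcal R|=|U|$ for every request. Choose a path $P$ passing through $Z_1,\dots,Z_t$ in this order and contained in their union. Let $Q_i$ be a shortest path in $G[Z_i\cup Y_i]$ between $P$ and $x_i$. It has length at least 1, because $P$ avoids $Y_i$. After shortening $P$ to run from $Q_1$ to $Q_t$, we have a comb disjoint from $D$. This gives (a).

Otherwise, fix a request with $|\mathcal R|<|U|$. By Menger's theorem there is a set $S$ separating $U$ from $W$ in $F$ that consists of exactly one vertex from each path of $\mathcal R$. We have $|S|<t$. Both $U\setminus S$ and $W\setminus S$ are nonempty, all their vertices have neighbours in $D$, and $D$ is connected. Hence $S$ meets $D$.

Let $D'$ be a component of $G[D\setminus S]$. It cannot have neighbours in both $U\setminus S$ and $W\setminus S$. By symmetry, assume that it has none in $U\setminus S$.

For $x\in S\cap D$, let $R_x$ be the part of its path in $\mathcal R$ from the end $u\in U$ to $x$. Then $u\notin S$, so $u\notin N(D')$. The inner vertices of $R_x$, if any, lie in a component of $G[D\setminus S]$ adjacent to $u$. This component is not $D'$, so they belong to neither $D'$ nor $N(D')$.

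Add $V(R_x)$ to the set $Y_i$ containing $u$. The only vertex of the enlarged set that can lie in $N(D')$ is $x$. Doing this for all $x\in S\cap D$ keeps the sets disjoint and connected. They now cover $N(D)\cup(S\cap D)$, which contains $N(D')$. So they form a frame for $D'$, and we have (b). □

### 4.2 Computing the Comb

*Proof of Theorem 4.2.* Apply Lemma 4.5 to each component of $G$ with the empty frame. On outcome (a), stop. On outcome (b), reduce the new frames by Lemma 4.4 and recurse on the components of $G[D\setminus S]$. The sets $S\cap D$ of different calls are nonempty and disjoint, so there are at most $|G|$ calls.

Suppose that (a) never occurs. We claim that for each call, $G[D\cup N(D)]$ has a tree decomposition with bags of size at most $3t$ whose root bag contains $N(D)$. Take $N(D)\cup S$ as the root bag and attach the decompositions obtained inductively for the components $D'$ of $G[D\setminus S]$. This is a tree decomposition because $N(D')\subseteq N(D)\cup S$. It follows that $\mathrm{tw}(G)<3t$, a contradiction. □

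## 5 Defining Words with Addition in $\mathrm{MSO}_2$

We now encode a word in a linked comb and decode it, together with addition, by fixed formulas.

Let $m\ge2$ and $\mathrm{tw}(G)\ge9m+9$. Apply Theorem 4.2 with $t:=3m+3$ and the requests

$$\bigl(\{3i:1\le i\le a\},\ \{3i:b<i\le a+b\}\bigr)\qquad\text{for }1\le a\le b\text{ and }a+b\le m .$$

Call $z_i:=p_{3i}$, for $i\in[m]$, the *links*. The *hair* at $p_j$ is the edge of $Q_j$ incident with $p_j$.

**Definition 5.1.** For $w\in\{0,1\}^m$, let $G_w$ be the spanning subgraph of $G$ whose edges are

1. those of the spine $P$, of the teeth $Q_3,Q_6,\dots,Q_{3m}$, and of all the linkages;
2. the hairs at $p_{3i-2}$ for $i\in[m]$, and at $p_{3m+1},p_{3m+2},p_{3m+3}$;
3. the hairs at $p_{3i-1}$ for those $i\in[m]$ with $w_i=1$.

**Lemma 5.2.** *There are $\mathrm{MSO}_2$-formulas, independent of $G$, $m$ and $w$, that define in $G_w$ the set of links, the order $z_1<\dots<z_m$, and the set $\{z_i:w_i=1\}$.*

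*Proof.* The vertices of degree 1 in $G_w$ are exactly the free ends of the hairs in items 2 and 3. Indeed, both ends of $P$ carry hairs, and each tip $x_{3i}$ lies on a linkage, because it occurs in a request with $a=1$. All other non-isolated vertices are inner vertices of the spine, a tooth or a linkage path.

Call a vertex *marked* if it has a neighbour of degree 1. The marked vertices are then exactly the $p_j$ that carry one of these hairs. The links are unmarked and have degree 3.

We claim that an edge belongs to $P$ if and only if it lies on a path whose ends are marked and which has at most one inner vertex of degree at least 3. Between consecutive marked vertices of $P$ there is at most one link, so every edge of $P$ lies on such a path. Conversely, consider a path with marked ends that uses an edge outside $P$. It must leave $P$ and return at a different vertex. A hair is a dead end, so both vertices are links. They are therefore two inner vertices of degree 3, which proves the claim.

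Thus $P$ is definable, and the links are its unmarked vertices of degree 3. Walking along $P$ from $p_1$ we meet at most two marked vertices before the first link, whereas from $p_t$ we meet three. This defines $p_1$, and hence the order along $P$. Finally, $w_i=1$ if and only if two distinct marked vertices precede $z_i$ on $P$ with no link between them and $z_i$. □

**Lemma 5.3.** *There is an $\mathrm{MSO}_2$-formula, independent of $G$, $m$ and $w$, that defines $\{(z_a,z_b,z_c):a+b=c\}$ in $G_w$.*

*Proof.* With $F$ ranging over edge sets, let

$$\mathit{eq}(U,W):=\exists F\,\bigl(\forall u\in U\ \exists^{=1}v\in W\ \mathit{conn}(u,v,F)\ \wedge\ \forall v\in W\ \exists^{=1}u\in U\ \mathit{conn}(u,v,F)\bigr).$$

If this formula holds, then connectivity in $F$ is a bijection between $U$ and $W$, so $|U|=|W|$.

By symmetry it suffices to treat $a\le b$. We express that $b<c$ and that $\mathit{eq}(U,W)$ holds for $U:=\{z_1,\dots,z_a\}$ and $W:=\{z_{b+1},\dots,z_c\}$. These sets are definable by Lemma 5.2.

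If the condition holds, then $a=c-b$. Conversely, if $a+b=c$, take the linkage for the request given by $a$ and $b$, and extend its paths along the teeth to the spine. This yields disjoint paths matching $U$ with $W$, and their edges form a suitable $F$. □

**Theorem 5.4.** *For every $L\in\mathrm{LTH}$ there is an $\mathrm{MSO}_2$-sentence $\varphi_L$ with the following property. For all $m\ge2$, all graphs $G$ with $\mathrm{tw}(G)\ge9m+9$ and all $w\in\{0,1\}^m$,*

$$G_w\models\varphi_L\iff w\in L .$$

*The graph $G_w$ is computable from $G$ and $w$ in polynomial time. For fixed $G$ and $m$, each entry of its adjacency matrix is a constant or a fixed bit of $w$.*

*Proof.* Lemmas 5.2 and 5.3 interpret $\mathfrak W(w)$ in $G_w$. Obtain $\varphi_L$ from the sentence $\psi_L$ of Theorem 3.2 by relativising all quantifiers to the links and substituting the defining formulas. The remaining claims follow from Theorem 4.2 and Definition 5.1. □

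## 6 Tractable Classes of Large Treewidth

We turn to the converse. Long subdivisions were already used to obtain tractable classes in [MM03], and replacing parts of a graph by representatives of their types is a standard technique. What we add is a choice of lengths from which a subgraph can be located in its host.

### 6.1 Subdivided Expanders

Let $m=r^2$ be a power of 4. The Margulis–Gabber–Galil graph $E_m$ has vertex set $\mathbb Z_r^2$. A vertex $(x,y)$ is joined to its images under the eight *moves*

$$(x\pm2y,\,y),\quad(x\pm(2y+1),\,y),\quad(x,\,y\pm2x),\quad(x,\,y\pm(2x+1)).$$

We discard loops and parallel edges. These graphs form an expander family [HLW06, Theorem 8.2]. Hence $E_m$ has diameter $O(\log m)$ and treewidth $\Omega(m)$. It has at most $4m$ edges.

**Definition 6.1.** Let $d$ be an integer with $M:=2^d>2m$, and let $\lambda:V(E_m)\to\{0,1\}^d$ be any map. Put

$$N:=M^d=2^{d^2},\qquad a(v):=\sum_{j=0}^{d-1}\lambda(v)_jM^j .$$

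The graph $S(m,d,\lambda)$ is obtained from $E_m$ by replacing each edge $uv$ by a path of length $N+a(u)+a(v)$.

Since $a(v)<N/2$, this graph has at most $9mN$ vertices. Its treewidth is $\Omega(m)$.

Let $H$ be a connected subgraph of $S(m,d,\lambda)$. Its *core* is obtained by repeatedly deleting vertices of degree at most 1. A *nail* is a vertex of degree at least 3 in the core, and is necessarily a vertex of $E_m$. If there is no nail, then $H$ has at most one cycle and $\mathrm{tw}(H)\le2$. Otherwise the core splits into edge-disjoint *threads*. A thread is a path between two nails, or a cycle through one nail, that contains no further nail.

**Lemma 6.2.** *The length $\ell$ of a thread with ends $u,v$ is at least $N$. From $\ell$ alone one can compute $d$ and the bitwise sum $\lambda(u)\oplus\lambda(v)$ in polynomial time.*

*Proof.* The thread consists of $s$ complete subdivided edges, where $1\le s\le m$. Hence $2^{d^2}\le\ell<2mN<2^{(d+1)^2}$, which determines $d$. Moreover,

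$$\ell=sN+a(u)+a(v)+2\sum_xa(x),$$

where $x$ ranges over the $s-1$ inner vertices of the thread that belong to $E_m$. For $j<d$, the terms after $sN$ contribute at most $2s<M$ to the coefficient of $M^j$. So there are no carries, and digit $j$ of $\ell$ in base $M$ has the parity of $\lambda(u)_j+\lambda(v)_j$. □

If $H$ has a nail, it is the union of the following *pieces*: for each nail, the tree hanging from it outside the core, and for each thread, the thread with the trees hanging from its inner vertices. Pieces have treewidth at most 2 and meet only in nails, which we regard as their distinguished vertices.

Fix $q$. Let $H^*$ be the incidence structure obtained by replacing every piece by the representative of its $q$-type. The facts in Section 3 give the following, since a nail lies on at most eight threads.

**Lemma 6.3.** *For a computable $f$, the structure $H^*$ can be computed in time $f(q)\cdot|H|^{O(1)}$. It has the same $q$-type as $H$, and it has at most $f(q)\cdot s$ elements, where $s$ is the number of nails.*

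The type of a graph is computable from the types of its components, and components without nails have treewidth at most 2. In the rest of this section it therefore suffices to evaluate a sentence $\psi$ on $H^*$, where $H$ is connected and has a nail.

### 6.2 Small Circuits

**Lemma 6.4.** *Let $m_1<m_2<\dots$ be powers of 4, and let $d_i$ be integers with $2^{d_i}>2m_i$. Suppose that for every $L\in\mathrm{LTH}$ and every $b$, and all sufficiently large $i$, the language $L$ has circuits of size at most $2^{d_i^2}$ at all lengths up to $bm_i$.*

*Let $\lambda_i(v)$ be the binary code of $v$, padded with zeros. Then every $\mathrm{MSO}_2$-sentence is tractable on the class of all subgraphs of the graphs $S_i:=S(m_i,d_i,\lambda_i)$.*

*Proof.* Fix a sentence $\psi$ of quantifier rank $q$. Let $H$ be a component with a nail of an $n$-vertex input graph. By Lemma 6.2, $H$ is a subgraph of some $S_i$ with $2^{d_i^2}\le n$. There are at most $n$ such indices, and their parameters can be built into the circuit.

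*Locating the nails.* Call a map $\pi$ from the nails to $V(E_{m_i})$ *short* if it is injective and the sum, over all threads with ends $u,v$, of the distance between $\pi(u)$ and $\pi(v)$ is at most $4m_i$. The map given by an actual embedding of $H$ in $S_i$ is short, because the threads use disjoint sets of edges of $E_{m_i}$.

By Lemma 6.2 and connectivity, this map is determined by $i$ and the image of one nail. Trying all these choices, we find a short map $\pi$ in polynomial time, for some $i$ with $2^{d_i^2}\le n$. It does not matter whether $\pi$ comes from an embedding. Put $m:=m_i$.

*A description of linear length.* Direct each thread arbitrarily. We write a word with one record for each vertex $x$ of $E_m$, in lexicographic order. It states whether $x=\pi(u)$ for a nail $u$, and if so gives the type of the tree hanging from $u$.

That record is followed by one record for each thread starting at $u$. If the thread ends at $v$, its record gives the type of its piece and the moves along a shortest path from $\pi(u)$ to $\pi(v)$. There are at most $4m$ threads and at most $4m$ moves in total. So the word has length at most $bm$, where $b$ depends only on $q$.

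*Evaluation.* An element of $H^*$ is named by a record and an element of the corresponding representative, with each nail named through its own record. A set of elements is therefore given by boundedly many bits per position of the word.

Incidence between two named elements can be tested in linear time. The only nontrivial case asks whether a nail is an end of a given thread. To decide this, count vertex records to find the positions of the nail and of the start of the thread in $\mathbb Z_r^2$, and apply the $O(\log m)$ recorded moves.

Hence an alternating machine with boundedly many alternations evaluates the fixed sentence $\psi$ on $H^*$ in linear time. Clocking it on malformed words gives a language $L\in\mathrm{LTH}$ that depends only on $\psi$. For all but finitely many $i$, this language has circuits of size at most $2^{d_i^2}\le n$ at the lengths we need. The remaining $i$ involve only finitely many words. □

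**Theorem 6.5.** *Let $h_1,h_2,\dots$ be rates such that, for every $i$, no language in LTH is $h_i$-hard. Then there is a subgraph-closed class on which every $\mathrm{MSO}_2$-sentence is tractable and which contains graphs $S_1,S_2,\dots$ with $|S_i|\to\infty$ and*

$$h_i(\mathrm{tw}(S_i))\ge i\cdot\log|S_i| .$$

*Proof.* Enumerate LTH as $L_1,L_2,\dots$, and let

$$K_i:=\{1^j0\,w\,10^p: j\in[i],\ w\in L_j,\ p\ge0\}.$$

This language is in LTH. By fixing inputs, a circuit for $K_i$ at length $\ell$ yields circuits of no greater size for $L_1,\dots,L_i$ at all lengths up to $\ell-i-2$.

Let $\varepsilon>0$. As $K_i$ is not $h_i$-hard, there are arbitrarily large $\ell$ at which it has a circuit of size at most $2^{\varepsilon h_i(\ell)}$. For such an $\ell$, let $m_i$ be the largest power of 4 with $im_i\le\ell-i-2$, and put

$$d_i:=\Bigl\lceil\max\bigl\{\log m_i+2,\ \sqrt{\varepsilon h_i(\ell)}\bigr\}\Bigr\rceil .$$

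Take $\ell$ so large that $m_i>m_{i-1}$, $m_i\ge\ell/(8i)$ and $\log^2\ell\le\varepsilon h_i(\ell)$. The resulting sequences satisfy the hypothesis of Lemma 6.4, and we take the class from that lemma.

With absolute constants, $\log|S_i|=O(\varepsilon h_i(\ell))$ and $\ell=O(i\cdot\mathrm{tw}(S_i))$. Since $h_i(2x)\le2h_i(x)$, it follows that $\log|S_i|=O(\varepsilon i\cdot h_i(\mathrm{tw}(S_i)))$. Choosing $\varepsilon$ at stage $i$ to be a sufficiently small multiple of $i^{-2}$ proves the theorem. □

### 6.3 Storing Advice in a Graph

We combine Lemma 6.2 with two classical codes. A Reed–Solomon code spreads the advice over the nails, and the map $x\mapsto(x,x^3)$ from BCH codes lets us recover two labels from their sum.

*Proof of Proposition 1.7.* Let $U$ be the language of pairs $(A,\psi)$ with $A\models\psi$, padded to any length at least $|\psi|\cdot\|A\|$. Here $A$ is an incidence structure and $\|A\|$ is the length of its encoding by incidence lists. Then $U$ is decidable in linear space. By assumption, an algorithm decides it at length $b$ in time $T(b)=2^{b^{o(1)}}$, given advice $\alpha_b$ of length $O(b)$. Put $b_j:=2^jj^2$.

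*The class.* For each sufficiently large power of four $m$, let $\beta$ be the least integer with $\beta\ge\log^3m$ and $2^\beta\ge T(b_j)$ for all $j\in[\log m]$. Then $\beta=m^{o(1)}$. Regard the vertices of $E_m$ as distinct elements of the field $\mathbb F$ of order $2^\beta$. We represent each finite field by the lexicographically first irreducible polynomial.

For $j\in[\log m]$, let $g_j$ be the polynomial over $\mathbb F$ of degree less than $2^j$ whose coefficients spell $\alpha_{b_j}10\cdots0$. There is enough room, since $2^j\beta\ge b_j\log m$. For a vertex $v$ let

$$x_v:=\bigl(v,\,g_1(v),\dots,g_{\log m}(v),\,0,\dots,0\bigr)\in\mathbb F^\beta .$$

Read $x_v$ as an element of the field of order $2^{\beta^2}$, and put $\lambda(v):=(x_v,x_v^3)$ and $d:=2\beta^2$. For $u\ne v$, the sum $\lambda(u)\oplus\lambda(v)$ determines $\{x_u,x_v\}$. Indeed, the identity $x^3+y^3=(x+y)^3+xy(x+y)$ gives the product of the two elements as well as their sum.

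Let $\mathcal C$ consist of all subgraphs of these graphs $S(m,d,\lambda)$. The latter have treewidth $\Omega(m)$ and $2^{m^{o(1)}}$ vertices. So the treewidth of $\mathcal C$ is not polylogarithmically bounded.

*The algorithm.* Let $H$ be a component with $s\ge1$ nails, let $\psi$ be a sentence, and put $j:=\lfloor\log s\rfloor$. By Lemma 6.3, $|\psi|\cdot\|H^*\|\le f'(|\psi|)\,2^j(j+1)$ for a computable $f'$. If this bound exceeds $b_j$, then $s$ is bounded by a computable function of $|\psi|$, and we evaluate $\psi$ on $H^*$ by brute force.

Otherwise $s\ge2$, so every nail is an end of a thread with distinct ends. Lemma 6.2 gives $d$, and hence $\beta$. Exhaustive search then gives the set of the elements $x_v$ for all nails $v$. There are at least $2^j$ of them, so we can interpolate $g_j$ and read off $\alpha_{b_j}$. We now run the algorithm for $U$ on $(H^*,\psi)$, padded to length $b_j$.

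Since $|H|\ge2^{d^2}$, the search and this run take time polynomial in $|H|$. Thus $\mathrm{MC}(\mathrm{MSO}_2,\mathcal C)$ is fixed-parameter tractable. □

## 7 Proof of the Main Theorem

*Proof of Theorem 1.2.* **1 implies 2.** Let $L\in\mathrm{LTH}$ be $h$-hard with constant $\varepsilon$, and let $\varphi_L$ be the sentence of Theorem 5.4. Let $\mathcal C$ be closed under subgraphs, and suppose that $\varphi_L$ has circuits of size $n^{O(1)}$ on $\mathcal C$.

Take $G\in\mathcal C$ of sufficiently large treewidth $k$, and put $m:=\lfloor k/10\rfloor$. Then $9m+9\le k\le16m$. All graphs $G_w$ with $w\in\{0,1\}^m$ belong to $\mathcal C$ and have $|G|$ vertices. Substituting constants and bits of $w$ for the inputs of the circuit for $|G|$ vertices gives a circuit for $L$ at length $m$. Hence

$$2^{\varepsilon h(k)/16}\le2^{\varepsilon h(m)}\le|G|^{O(1)},$$

and $h(k)=O(\log|G|)$. We used only the sentence $\varphi_L$, which also proves the last assertion of the theorem.

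**2 implies 1.** If 1 fails, Theorem 6.5 with $h_i:=h$ for all $i$ gives a class violating 2.

**3 implies 2.** Every $\mathrm{MSO}_1$-sentence can be written in $\mathrm{MSO}_2$.

**2 implies 3.** Let $\mathcal C$ be closed under subgraphs, and let every $\mathrm{MSO}_1$-sentence be tractable on it. Let $\mathcal C_3$ consist of the graphs in $\mathcal C$ of maximum degree at most 3. By Theorem 3.1, every $\mathrm{MSO}_2$-sentence is tractable on $\mathcal C_3$. So $h(\mathrm{tw}(G))=O(\log|G|)$ on $\mathcal C_3$. Since $h(k)/\log k\to\infty$, this gives $\mathrm{tw}(G)\le|G|^{o(1)}$ on $\mathcal C_3$.

By Theorem 2.1 the bound $\mathrm{tw}(G)\le|G|^{o(1)}$ holds on all of $\mathcal C$. By Theorem 2.2, $\mathcal C$ has bounded average degree. A second application of Theorem 3.1 shows that every $\mathrm{MSO}_2$-sentence is tractable on $\mathcal C$, and 2 applies. □

*Proof of Corollary 1.3.* The two parts are Theorem 1.2 for the rates $m^\varepsilon$ and $m$.

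For the last claim, take all subgraphs of the graphs $S(m,\sqrt m,\lambda)$, where $m\ge64$ is a power of 4 and $\lambda$ is zero. These graphs have $2^{O(m)}$ vertices and treewidth $\Omega(m)$. A component $H$ with a nail has at least $2^m$ vertices, while $H^*$ has at most $f(q)\,m$ elements. Brute force on $H^*$ therefore puts model checking in XP. □

*Proof of Theorem 1.4.* Let $L\in\mathrm{LTH}$. Given $w$ of length $m\ge2$, construct $G\in\mathcal C$ with $\mathrm{tw}(G)\ge9m+9$. Then $m\le|G|\le s(9m+9)$. Compute $G_w\in\mathcal C$ and decide whether $G_w\models\varphi_L$. By Theorem 5.4 and the assumption on $\mathcal C$, this decides $w\in L$ in time polynomial in $s(9m+9)$. □

*Proof of Corollary 1.6.* Let $L\in\mathrm{PH}$ be $m^\varepsilon$-hard. Suppose it is decided with boundedly many alternations in time $O(m^a)$, where $a\ge2$ is an integer. The language

$$\{w10^p: w\in L,\ |w|^a\le|w10^p|\}$$

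is in LTH. A circuit for it at length $\ell$ yields one for $L$ at length $\lfloor\ell^{1/a}\rfloor$, so it is $m^{\varepsilon/a}$-hard. By Theorem 1.2, every tractable subgraph-closed class has treewidth $O(\log^{a/\varepsilon}n)$. This proves statement 2, which contains Conjecture 1.5.

If statement 1 fails, Theorem 6.5 applies with $h_i(m):=m^{1/i}$. It gives a tractable subgraph-closed class with $\mathrm{tw}(S_i)\ge\log^i|S_i|$ for all $i$, so statement 2 fails. □

Since $G_w$ is always a spanning subgraph of $G$, the lower bounds for $\mathrm{MSO}_2$ need less than closure under subgraphs.

**Corollary 7.1.** *Theorem 1.4 and the implication from 1 to 2 in Theorem 1.2 hold for all classes closed under edge deletion.*

## 8 Conclusion

On subgraph-closed classes, the fastest growth of treewidth compatible with tractable monadic second-order logic is determined by the circuit complexity of the linear-time hierarchy. The lower bounds are conditional, but for circuits their assumptions are also necessary.

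Two questions remain open. First, we have not determined the exact strength of Conjecture 1.5 for uniform algorithms. It lies between the circuit lower bound of Corollary 1.6 and the lower bound against linear advice in Proposition 1.7. Second, our theorem gives the best bound on treewidth that tractability implies, but it does not say which classes below that bound are tractable. A characterisation of those classes would be a complete converse to Courcelle's theorem.
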